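# Exact bounds on bipolaron binding in a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two impurities in a Bose-Einstein condensate can bind into a bipolaron by exchanging phonons. We prove that in the Bogoliubov-Fröhlich model, with retardation, recoil and all crossed diagrams included, the exact binding energy lies between the ground state energies of two Yukawa Schrödinger equations that differ only in an explicit mass. The bounds hold for every coupling strength and mass ratio, and they survive the zero-range limit. We show that there is a single, finite and nonzero critical coupling. For heavy impurities we determine it up to a relative error of second order in the boson-impurity mass ratio, which excludes the first-order shift produced by weighting the induced interaction with quasiparticle residues. The static approximation is shown to remain accurate for heavy impurities even when their relative motion is supersonic.

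---

An interaction carried by a medium is retarded, and the excitations that carry it also dress the particles on which it acts. Deciding whether two dressed particles bind is therefore a many-body problem. Impurities in a Bose-Einstein condensate (BEC) pose this problem in a clean form. Single Bose polarons have been observed [1], and recent ejection spectra contain low-lying weight that is compatible with bipolarons [2].

Casteels, Tempere and Devreese predicted these bound states by comparing variational energies for one and two impurities [3], and Naidon connected the Yukawa and Efimov regimes with a truncated ansatz [4]. Camacho-Guardian, Peña Ardila, Pohl and Bruun derived an effective Schrödinger equation from ladder, pole and static approximations. They found binding beyond a critical coupling, in agreement with their Monte Carlo data [5]. Their equation is still used to interpret experiments [2], while much of the later theory concerns static impurities [6]. On the mathematical side, the Bogoliubov-Fröhlich Hamiltonian has been renormalised [7], and static induced potentials have been derived in scaling limits of the related Nelson model [8]. To our knowledge, no error bound is known for a Schrödinger description of two mobile Bose polarons at given physical parameters, and no rigorous window is known for their binding threshold.

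Here we supply both. We keep only the linear impurity-phonon coupling, which is the leading coupling at the threshold in a dilute gas, and make no further approximation. Equations (4)–(9) below are theorems for this model, proved in the Supplemental Material. Unlike Ref. [5], we do not treat resonant impurity-boson scattering.

We take $N$ bosonic or distinguishable impurities of mass $m$, without direct interaction, in a three-dimensional BEC at zero temperature. The bosons have mass $m_B$, density $n_B$ and scattering length $a_B$. With $\hbar=1$ and the mean-field shift omitted,

$$
H_N=\sum_{j=1}^N\frac{\mathbf p_j^2}{2m}+\int\! d^3k\,\omega_k b^\dagger_{\mathbf k}b_{\mathbf k}+\sum_{j=1}^N\int\!\frac{d^3k}{(2\pi)^{3/2}}\,g_k\left(b_{\mathbf k}e^{i\mathbf k\cdot\mathbf x_j}+\text{h.c.}\right).\tag{1}
$$

The phonon dispersion and coupling are

$$
\omega_k=\frac{k\sqrt{k^2+\kappa^2}}{2m_B},\qquad g_k^2=n_B\left(\frac{2\pi a}{m_{BI}}\right)^2\frac{k^2}{2m_B\omega_k}\,e^{-k^2/\Lambda^2}.
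$$

Here $\kappa=\sqrt{16\pi n_Ba_B}$, $a$ is the impurity-boson scattering length, $m_{BI}=mm_B/(m+m_B)$, and $\Lambda$ is a cutoff.

Let $E_N$ be the bottom of the spectrum of $H_N$. As in Ref. [5], the bipolaron energy is $E_{BP}=E_2-2E_1$, and binding means $E_{BP}<0$. Although $E_1$ and $E_2$ diverge as $\Lambda\to\infty$ [7], we show that $E_{BP}$ converges monotonically. Unless stated otherwise, our results refer to this limit.

We compare $E_{BP}$ with the energy of two particles of mass $M$ in the static Yukawa potential,

$$
E_Y(M)=\inf\operatorname{spec}\left[-\frac{\nabla^2}{M}-\alpha\frac{e^{-\kappa r}}{r}\right],\qquad \alpha=\frac{4\pi n_Ba^2m_B}{m_{BI}^2}.\tag{2}
$$

This energy is negative precisely when $M\alpha/\kappa>\lambda_Y=1.6798\ldots$ [9], and it is zero otherwise. The many-body problem has two dimensionless parameters,

$$
\eta=\frac{m_B}{m},\qquad \lambda=\frac{m\alpha}{\kappa}=\frac{(1+\eta)^2}{4\eta}\,\frac{\kappa a^2}{a_B}.\tag{3}
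$$

Our main result is that, for all $\lambda$ and $\eta$,

$$
\boxed{\;E_Y\big(m(1+s)\big)\;\le\;E_{BP}\;\le\;E_Y\!\left(\frac{m}{1+2s}\right),\qquad s=\tfrac23\lambda\eta^2.\;}\tag{4}
$$

The quantity $sm$ is the induced mass of a slowly moving classical impurity [10]. All effects of dressing and retardation on the binding energy are thus bounded by a change of mass of this size.

The proof works with the ratio of the two-impurity path integral to the square of the one-impurity path integral, so the divergent self-energies never have to be computed. For the lower bound, we show that making the exchange instantaneous can only increase this ratio. Convexity then shows that a polaron is no easier to bind than a free particle of mass $m(1+s)$. For the upper bound, a correlation inequality shows that dressing can only help binding. The remaining cost of retardation is at most $2s$ times the kinetic energy.

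The same correlation inequality shows that $E_{BP}$ is nonincreasing in $|a|$ and nondecreasing in $a_B$, with the other parameters fixed. The second property was seen numerically in Ref. [5]. The first implies that there is a single critical coupling $\lambda_c(\eta)$, with $E_{BP}=0$ below it and $E_{BP}<0$ above it. Equation (4) gives

$$
\frac{2}{1+\sqrt{1+\frac83\lambda_Y\eta^2}}\;\le\;\frac{\lambda_c}{\lambda_Y}\;\le\;\frac{1}{1-\frac43\lambda_Y\eta^2}.\tag{5}
$$

The left inequality holds for all $\eta$, and the right one holds when its denominator is positive. For lighter impurities we also prove

$$
\lambda_c<3.3\quad(\eta\le1),\qquad\qquad \lambda_c<5.5\quad(\text{all }\eta).\tag{6}
$$

The threshold is therefore finite and nonzero for every mass ratio. With $k_n=(6\pi^2n_B)^{1/3}$, the critical scattering length obeys

$$
k_n|a_c|=\frac{\sqrt{\eta\lambda_c}}{1+\eta}\,(6\pi k_na_B)^{1/4},\qquad \lambda_c=\lambda_Y+O(\eta^2).\tag{7}
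$$

Table I evaluates the bounds for several mixtures.

**Table I.** Bounds on the threshold of the model (1), rounded outwards. Here $a_Y$ is the critical scattering length of the Yukawa problem with the bare mass.

| Impurity in BEC | $\eta$ | $\lambda_c$ | $a_c/a_Y$ |
|---|---|---|---|
| $^{133}$Cs in $^{7}$Li | 7/133 | 1.674 – 1.691 | 0.998 – 1.004 |
| $^{133}$Cs in $^{23}$Na | 23/133 | 1.627 – 1.801 | 0.984 – 1.036 |
| $^{87}$Rb in $^{23}$Na | 23/87 | 1.565 – 1.992 | 0.965 – 1.089 |
| equal masses | 1 | 1.005 – 3.3 | 0.77 – 1.41 |

These results also indicate when the linear coupling suffices. By the usual power counting, multiple impurity-boson scattering corrects Eq. (1) at relative order $\kappa|a|$ on the length scale $1/\kappa$. Equations (3) and (6) give $(\kappa a_c)^2<5.5\,\kappa a_B$, so this parameter vanishes at the threshold as $(n_Ba_B^3)^{1/4}$. Dressing and retardation depend only on $\lambda$ and $\eta$, and they persist however dilute the gas is. The multiple-scattering corrections lie outside our theorems and are not included in Table I.

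Equation (5) constrains effective theories. In the pole approximation of Ref. [5], the induced interaction carries a factor $Z^2$, where $Z$ is the polaron residue. To second order in $a$, the residue of the model (1) is given by

$$
1-Z=\int\!\frac{d^3k}{(2\pi)^3}\frac{g_k^2}{(\omega_k+k^2/2m)^2}\simeq\frac{2\lambda\eta}{\pi}\qquad(\eta\ll1).
$$

With this residue, the factor $Z^2$ would raise $\lambda_c$ by the fraction $4\lambda_Y\eta/\pi$, which is about 11% for Cs in Li. Equation (5) allows less than 0.7%. The terms omitted in the ladder, pole and static approximations must therefore cancel the residue factor at first order in $\eta$.

The static approximation was justified in Ref. [5] under the condition $\sqrt{|E_{BP}|/m}\ll c$, where $c=\kappa/2m_B$ is the speed of sound. For deep binding, $\lambda\gg1$, one has $E_Y(m)\simeq-m\alpha^2/4$, and the condition becomes $\lambda\eta\ll1$. Heavy impurities do not need this condition. Treating the softest phonons separately, we obtain

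$$
-\sqrt{\tfrac43}\;m_B\alpha^2\;\le\;E_{BP}-E_Y(m)\;\le\;\sqrt{\tfrac83}\;m_B\alpha^2,\tag{8}
$$

uniformly in $a_B$. For deep binding, the relative error of the static approximation is thus $O(\eta)$, however small the speed of sound.

Finally, larger clusters satisfy, for every $N$ and $\Lambda$,

$$
E_N-NE_1\le\frac{N(N-1)}{2}\,E_{BP}.\tag{9}
$$

Whenever two polarons bind, three bind with at least three times the binding energy.

To conclude, two ordinary Schrödinger equations enclose the exact bipolaron energy of the Bogoliubov-Fröhlich model at every coupling, and they merge for heavy impurities. The window is wide for light impurities, where our lower bound on $\lambda_c$ decreases as $1/\eta$. Narrowing it remains open, as do the corresponding bounds for $p$-wave bipolarons of identical fermions and for resonant scattering.

## Supplemental Material

### Path integral for the binding energy

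We write $\int_k=\int d^3k/(2\pi)^3$ and work at finite $\Lambda$. The static attraction has the Fourier transform

$$
v_k=\frac{2g_k^2}{\omega_k}=\frac{4\pi\alpha\,e^{-k^2/\Lambda^2}}{k^2+\kappa^2},
$$

so that

$$
V(r)=\int_k v_ke^{i\mathbf k\cdot\mathbf r}=4\pi\alpha\,e^{\kappa^2/\Lambda^2}\int_{\Lambda^{-2}}^\infty\!\frac{du}{(4\pi u)^{3/2}}\,e^{-\kappa^2u-r^2/4u}.\tag{S1}
$$

Thus $V$ is bounded, smooth and radially decreasing, and it is a positive superposition of centred Gaussians.

Below, $E_Y(M)$ denotes the bottom of the spectrum of $-\nabla^2/M-V$. As $\Lambda\to\infty$, the function $e^{-\kappa^2/\Lambda^2}V$ increases to $\alpha e^{-\kappa r}/r$. By the variational principle and the continuity of Eq. (2) in $\alpha$, $E_Y(M)$ then tends to the value in Eq. (2). It therefore suffices to prove Eq. (4) at finite $\Lambda$.

Both bounds involve the induced mass

$$
\delta m=\frac13\int_k\frac{v_kk^2}{\omega_k^2}\le\frac{16\pi\alpha m_B^2}{3}\int_k\frac{1}{(k^2+\kappa^2)^2}=\frac{2\alpha m_B^2}{3\kappa}=sm.\tag{S2}
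$$

Let $\mathbb E$ denote the average over independent Brownian paths on $[0,\beta]$ that start at the origin and have variance $t/m$ per component. Integrating out the phonons gives the standard Feynman-Kac representation [11]

$$
E_N=-\lim_{\beta\to\infty}\frac1\beta\ln\mathcal Z_N,\qquad \mathcal Z_N=\mathbb E\exp\Big[\sum_jS(\mathbf x_j)+\sum_{i<j}W(\mathbf x_i,\mathbf x_j)\Big],
$$

where

$$
W(\mathbf x,\mathbf y)=\int_kg_k^2\int_0^\beta\!dt\int_0^\beta\!du\;e^{-\omega_k|t-u|}\cos\mathbf k\cdot(\mathbf x_t-\mathbf y_u),\qquad S(\mathbf x)=\tfrac12W(\mathbf x,\mathbf x).\tag{S3}
$$

Since $|W|\le\beta V(0)$, all exponential series below converge absolutely. With $\langle F\rangle_A=\mathbb E[Fe^A]/\mathbb E[e^A]$ and $\mathcal S=S(\mathbf x)+S(\mathbf y)$, we have

$$
E_{BP}=-\lim_{\beta\to\infty}\frac1\beta\ln\langle e^W\rangle_{\mathcal S}.\tag{S4}
$$

### Correlation inequality and monotonicity

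Let $X$ denote all the paths. We say that a functional is of *positive type* if it is a superposition of functions $\cos\ell(X)$, with $\ell$ real and linear, and with nonnegative weights of finite total mass. Sums, products and exponentials preserve this class, which contains $S$ and $W$. For any centred Gaussian measure, the average of $\cos\ell$ is $e^{-\operatorname{Var}\ell/2}$. The average of a functional of positive type is therefore nonnegative, and it decreases when the covariance increases.

If $A$, $F$ and $G$ are of positive type, then

$$
\langle FG\rangle_A\ge\langle F\rangle_A\langle G\rangle_A.\tag{S5}
$$

This is Ginibre's inequality in the Gaussian form used by Fröhlich and Park [12]. We recall the proof. Let $X'$ be an independent copy of $X$. Then $X_\pm=(X\pm X')/2$ are independent and identically distributed, and

$$
\begin{aligned}
\cos\ell(X)+\cos\ell(X')&=2\cos\ell(X_+)\cos\ell(X_-),\\
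\cos\ell(X)-\cos\ell(X')&=-2\sin\ell(X_+)\sin\ell(X_-).
\end{aligned}
$$

Expanding the exponential in $\mathbb E[(F-F')(G-G')e^{A+A'}]$ gives a positive superposition of terms $\mathbb E[\Psi(X_+)\Psi(X_-)]=(\mathbb E\Psi(X_+))^2$ with $\Psi$ real. This proves Eq. (S5).

Taking $G=e^B$ with $B$ of positive type gives

$$
\langle F\rangle_{A+B}\ge\langle F\rangle_A.\tag{S6}
$$

Suppose that the kernel $g_k^2e^{-\omega_k|\tau|}$ is increased pointwise. Then $W$ and $\mathcal S$ change by functionals $\Delta W$ and $\Delta\mathcal S$ of positive type, and

$$
\langle e^{W+\Delta W}\rangle_{\mathcal S+\Delta\mathcal S}\ge\langle e^{W+\Delta W}\rangle_{\mathcal S}\ge\langle e^W\rangle_{\mathcal S}.
$$

The second step holds because $e^W(e^{\Delta W}-1)$ is of positive type. Hence $E_{BP}$ does not increase. In particular, comparison with the zero kernel gives $E_{BP}\le0$.

The kernel increases with $|a|$ and $\Lambda$, and it decreases with $a_B$. This proves the stated monotonicity. Together with the lower bound below, it also proves that $E_{BP}$ has a finite limit as $\Lambda\to\infty$.

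For $N$ paths, apply Eq. (S5) repeatedly to the product $\prod_{i<j}e^{W(\mathbf x_i,\mathbf x_j)}$, with $A=\sum_jS(\mathbf x_j)$. This gives $\mathcal Z_N/\mathcal Z_1^N\ge(\mathcal Z_2/\mathcal Z_1^2)^{N(N-1)/2}$, and hence Eq. (9).

### Lower bound on the bipolaron energy

*Removing retardation.* Define

$$
W_0(\mathbf x,\mathbf y)=\int_0^\beta V(|\mathbf x_t-\mathbf y_t|)\,dt.
$$

The Fourier transform of $e^{-\omega|\tau|}$ lies between $0$ and $2/\omega$. For any complex function $f$ on $[0,\beta]$, it follows that

$$
0\le\iint e^{-\omega|t-u|}f^*(t)f(u)\,dt\,du\le\frac2\omega\int|f(t)|^2dt.
$$

Apply this to $f(t)=\sum_nc_n\exp(i\mathbf k\cdot\mathbf x^{(n)}_t)$, for arbitrary paths $\mathbf x^{(n)}$, and integrate with the weight $g_k^2$. This shows that both $W$ and $W_0-W$ are positive semidefinite kernels on path space. By the Schur product theorem, so is $e^{W_0}-e^W=e^W(e^{W_0-W}-1)$.

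Under $\langle\cdot\rangle_{\mathcal S}$, the paths $\mathbf x$ and $\mathbf y$ are independent and identically distributed. A positive semidefinite kernel then has a nonnegative average, so

$$
\langle e^W\rangle_{\mathcal S}\le\langle e^{W_0}\rangle_{\mathcal S}.\tag{S7}
$$

*Removing the nonlinear dressing.* By Eq. (S1), $e^{W_0}$ is a positive superposition of functionals

$$
F=\exp\Big(-\sum_{j=1}^n\gamma_j|\mathbf x_{t_j}-\mathbf y_{t_j}|^2\Big),\qquad\gamma_j>0.
$$

We bound each $\langle F\rangle_{\mathcal S}$. Gaussian mixtures and Gaussian comparison are established tools for single-polaron path measures [13]. The comparison needed here is an elementary case of Hargé's inequality [14].

Since $\cos z+z^2/2$ is convex, we can write $S=C-Q$, where $C$ is a convex functional and

$$
Q(\mathbf x)=\frac14\int_kg_k^2\iint e^{-\omega_k|t-u|}\,[\mathbf k\cdot(\mathbf x_t-\mathbf x_u)]^2\,dt\,du.
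$$

Let $\mathbb E_Q$ be the centred Gaussian average obtained by weighting $\mathbb E$ with $e^{-Q(\mathbf x)-Q(\mathbf y)}$ and normalising. Let $\mathbb E_{Q,F}$ be the one obtained with the additional weight $F$. The functional $\Gamma=e^{C(\mathbf x)+C(\mathbf y)}$ is convex, and it is integrable under $\mathbb E_Q$ because $S$ is bounded. We have

$$
\langle F\rangle_{\mathcal S}=\mathbb E_Q[F]\;\frac{\mathbb E_{Q,F}[\Gamma]}{\mathbb E_Q[\Gamma]}.
$$

The weight $F$ lowers the covariance by a nonnegative operator of finite rank. A sample of $\mathbb E_Q$ is therefore distributed as a sample of $\mathbb E_{Q,F}$ plus an independent centred Gaussian. Jensen's inequality in this added variable gives $\mathbb E_{Q,F}[\Gamma]\le\mathbb E_Q[\Gamma]$. Hence

$$
\langle F\rangle_{\mathcal S}\le\mathbb E_Q[F].\tag{S8}
$$

*Replacing the memory by a mass.* For a path with square-integrable velocity and $t>u$, we have $|\mathbf x_t-\mathbf x_u|^2\le(t-u)\int_u^t|\dot{\mathbf x}|^2$. Averaging over the direction of $\mathbf k$ gives

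$$
Q(\mathbf x)\le\frac16\int_kg_k^2k^2\int_0^\infty\!\tau^2e^{-\omega_k\tau}d\tau\int_0^\beta|\dot{\mathbf x}|^2dt=\frac{\delta m}{2}\int_0^\beta|\dot{\mathbf x}|^2dt.
$$

Under $\mathbb E_Q$, the variance of a linear functional $\ell$ of one path is the supremum of $2\ell(\mathbf x)-m\int|\dot{\mathbf x}|^2-2Q(\mathbf x)$ over such paths. By Eq. (S2), it is at least the variance for Brownian motion of mass $m(1+s)$.

Since $F$ is of positive type, it follows that $\mathbb E_Q[F]\le\mathbb E_{m(1+s)}[F]$, where the subscript gives the mass of the Brownian paths. Summing over $F$ and using Eqs. (S7) and (S8), we find

$$
\langle e^W\rangle_{\mathcal S}\le\mathbb E_{m(1+s)}\exp\int_0^\beta V(|\mathbf x_t-\mathbf y_t|)\,dt.\tag{S9}
$$

By the Feynman-Kac formula, the right side has the exponential growth rate $-E_Y(m(1+s))$. This proves the lower bound in Eq. (4).

### Upper bound on the bipolaron energy

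*Trial process.* Put $m'=m/(1+2s)$. Since $E_{BP}\le0$, we may assume $E_Y(m')<0$. Let $\phi$ be the normalised ground state of $-\nabla^2/m'-V$. It is smooth, radial, positive and exponentially decaying. Its Fourier transform is also positive, by the Perron-Frobenius theorem in momentum space, because $v_k>0$.

With $U=V/(1+2s)$ and $\epsilon=E_Y(m')/(1+2s)$, the operator

$$
h=\frac{\mathbf p^2}{m}-U-\epsilon
$$

satisfies $h\ge0$ and $h\phi=0$. We write $K=\langle\phi|\mathbf p^2|\phi\rangle/m$.

Equation (S6) gives $\langle e^W\rangle_{\mathcal S}\ge\mathbb E[e^W]$. Moving the starting points away from the origin can only lower $\mathbb E[e^W]$, because it multiplies each $\mathbb E\cos\ell$ by a cosine. We may therefore draw the initial value of $\mathbf r=\mathbf x-\mathbf y$ from the density $\phi^2$.

We leave the centre of mass $\mathbf R=(\mathbf x+\mathbf y)/2$ free and reweight the relative path by

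$$
\frac{\phi(\mathbf r_\beta)}{\phi(\mathbf r_0)}\exp\int_0^\beta[U(\mathbf r_t)+\epsilon]\,dt.
$$

This normalised weight turns $\mathbf r$ into the stationary ground state diffusion of $h$. The mean of its logarithm in the new measure is $\beta K$. Jensen's inequality and Eq. (S4) give

$$
E_{BP}\le K-\int_kv_kI_k,\qquad I_k=\omega_k\int_0^\infty e^{-\omega_k\tau}f_k(\tau)\,d\tau,\tag{S10}
$$

where $f_k(\tau)$ is the trial average of $\cos\mathbf k\cdot(\mathbf x_\tau-\mathbf y_0)$.

Since $\mathbf x_\tau-\mathbf y_0=\mathbf R_\tau-\mathbf R_0+(\mathbf r_\tau+\mathbf r_0)/2$, taking $\mathbf k$ along $z$ gives

$$
f_k(\tau)=e^{-k^2\tau/4m}\langle\phi|e^{ikz/2}e^{-\tau h}e^{ikz/2}|\phi\rangle=\langle\phi|e^{ikz}e^{-\tau(h+D)}|\phi\rangle,
$$

where $D=(kp_z+k^2/2)/m$.

*Cost of retardation.* Consider $\Phi(\theta)=\langle\phi|e^{ikz}e^{-\tau(h+\theta D)}|\phi\rangle$ for real $\theta$. In momentum space, $D$ is a multiplication operator, while $\phi$, $e^{-ikz}\phi$ and the kernel of $U$ are positive. The Dyson series in $U$ therefore writes $\Phi$ as a positive superposition of real exponentials of $\theta$. So $\Phi$ is convex, and

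$$
f_k(\tau)\ge\Phi(0)+\Phi'(0)=\rho_k-\int_0^\tau\langle\phi|e^{ikz}e^{-uh}D|\phi\rangle\,du,
$$

where $\rho_k=\langle\phi|e^{ikz}|\phi\rangle$. Taking the Laplace transform gives

$$
I_k\ge\rho_k-\langle\phi|e^{ikz}(\omega_k+h)^{-1}D|\phi\rangle.
$$

An integration by parts shows that $\langle\phi|e^{ikz}D|\phi\rangle=0$. This cancellation removes the correction of first order in $\eta$. Using $(\omega+h)^{-1}=\omega^{-1}[1-h(\omega+h)^{-1}]$ and $h\phi=0$, we obtain

$$
I_k\ge\rho_k-\frac{k}{m\omega_k}\int\phi\,\chi\,\sin(kz)\,d^3r,\qquad \chi=-h(\omega_k+h)^{-1}\partial_z\phi.\tag{S11}
$$

Here we used that $\chi$ is real and odd in $z$.

Differentiating $h\phi=0$ gives $h\,\partial_z\phi=(\partial_zU)\phi$, so $\chi=(\omega_k+h)^{-1}(-\partial_zU)\phi$. The source $(-\partial_zU)\phi$ is odd in $z$ and nonnegative for $z>0$. On odd functions, the resolvent acts as the Dirichlet resolvent of the half space, which preserves positivity. Thus $z\chi\ge0$, and consequently $\chi\sin(kz)\le kz\chi$.

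Finally, $h(z\phi)=-(2/m)\partial_z\phi$ and $\|\partial_z\phi\|^2=mK/3$ give

$$
\int z\phi\,\chi\,d^3r=\frac2m\langle\partial_z\phi|(\omega_k+h)^{-1}|\partial_z\phi\rangle\le\frac{2K}{3\omega_k}.
$$

Hence $I_k\ge\rho_k-2k^2K/(3m\omega_k^2)$. Inserting this in Eq. (S10) and using Eq. (S2),

$$
E_{BP}\le(1+2s)K-\langle\phi|V|\phi\rangle=E_Y(m').
$$

This completes the proof of Eq. (4).

### Bounds uniform in the gas parameter

For $q>0$, split $v_k=v_k^{>}+v_k^{<}$ with

$$
v_k^{>}=\frac{4\pi\alpha\,e^{-k^2/\Lambda^2}}{k^2+(\kappa+q)^2}.
$$

Split $g_k^2=v_k\omega_k/2$, $V$ and $S$ accordingly, keeping $\omega_k$ unchanged. Then $v_k^{<}\ge0$, and

$$
\int_kv_k^{<}\le\alpha q,\qquad \frac13\int_k\frac{v_k^{>}k^2}{\omega_k^2}\le\frac{4\alpha m_B^2}{3(2\kappa+q)}\equiv s_qm.
$$

We have $S^{<}\le\beta\alpha q/2$ for every path, and $\mathcal Z_1\ge\mathbb E\,e^{S^{>}}$ because both parts of $S$ are of positive type. Therefore $\langle e^W\rangle_{\mathcal S}\le e^{\beta\alpha q}\langle e^W\rangle_{\mathcal S^{>}}$. The derivation of Eq. (S9) did not require $W$ and $\mathcal S$ to contain the same coupling, so it applies to the last average with $s$ replaced by $s_q$.

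In the other direction, dropping $v^{<}$ can only raise $E_{BP}$, by monotonicity. The upper bound applies to $V^{>}$, which again has the form (S1), and $V-V^{>}\le\alpha q$. Taking $\Lambda\to\infty$, we obtain

$$
E_Y\big(m(1+s_q)\big)-\alpha q\le E_{BP}\le E_Y\!\left(\frac{m}{1+2s_q}\right)+\alpha q.\tag{S12}
$$

For a bound state of Eq. (2), the virial theorem and the Coulomb uncertainty inequality give

$$
\frac{2\langle p^2\rangle}{M}=\alpha\Big\langle\frac{(1+\kappa r)e^{-\kappa r}}{r}\Big\rangle\le\alpha\Big\langle\frac1r\Big\rangle\le\alpha\langle p^2\rangle^{1/2}.
$$

Hence $|dE_Y/dM|=\langle p^2\rangle/M^2\le\alpha^2/4$. The masses in Eq. (S12) differ from $m$ by at most $s_qm$ and $2s_qm$, and $s_qm\le4\alpha m_B^2/3q$. Thus

$$
-\frac{\alpha^3m_B^2}{3q}-\alpha q\le E_{BP}-E_Y(m)\le\frac{2\alpha^3m_B^2}{3q}+\alpha q.
$$

Optimising $q$ separately on each side gives Eq. (8).

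### Critical coupling

By Eq. (4) and $E_{BP}\le0$, we have $E_{BP}=0$ if $\lambda(1+\frac23\lambda\eta^2)\le\lambda_Y$. Likewise, $E_{BP}<0$ if $\lambda>\lambda_Y(1+\frac43\lambda\eta^2)$. Solving for $\lambda$ gives Eq. (5), and Eq. (3) then gives Eq. (7).

For Eq. (6) we use Gaussian trial processes in the variational bound (S10), in units where $m=\kappa=1$. We need the integral

$$
\lim_{\Lambda\to\infty}\int_kv_ke^{-k^2}=\lambda\left[\pi^{-1/2}-e\,\operatorname{erfc}(1)\right]>0.1366\,\lambda.
$$

First let $\mathbf x$ and $\mathbf y$ be independent ground state diffusions of harmonic oscillators, each with unit variance per component. Their total kinetic energy is $K=3/4$, and $f_k(\tau)=e^{-k^2}$. Hence $E_{BP}\le3/4-0.1366\,\lambda$, which gives $\lambda_c<5.5$ for every $\eta$.

Next let $\mathbf R$ be free, and let $\phi^2$ be a Gaussian with variance 2 per component. Then $K=3/8$, the covariance of each component of $\mathbf r$ is $2e^{-\tau/2}$, and

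$$
f_k(\tau)=\exp\left[-k^2-\frac{k^2}{2}\Big(\frac\tau2-1+e^{-\tau/2}\Big)\right].
$$

Jensen's inequality for the $\tau$ integral gives

$$
I_k\ge\exp\left[-k^2-\frac{k^2}{8\omega_k(\omega_k+\frac12)}\right].
$$

For $\eta\le1$ we have $\omega_k\ge k\sqrt{1+k^2}/2$, so

$$
\frac{k^2}{8\omega_k(\omega_k+\frac12)}\le\frac{1}{2(1+k^2+1/k)}<0.18,
$$

where we used $k^2+1/k\ge3\cdot2^{-2/3}$. Thus $E_{BP}\le3/8-0.1366\,e^{-0.18}\lambda$, which is negative for $\lambda\ge3.29$. This proves Eq. (6).
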